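\documentclass[onecolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Quantum bifurcation diagrams in the limit of many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerically, the asymptotic density matrix of an open $N$-boson dimer follows the bifurcations of its mean-field model, with apparent exceptions. We prove the correspondence for large $N$. For all nonzero values of hopping, interaction and dissipation, and any bias and modulation amplitude, the asymptotic state has exponentially small weight away from a set fixed by the mean-field dynamics. When the attractors, regular or chaotic, are finite in number, this set is their union. Under a further mild condition, there is exactly one exponentially slow Floquet mode per connected component of the attractors, and its multiplier is exponentially close to a root of unity. For the stationary dimer, a global Lyapunov function shows that these conditions always hold.
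\end{abstract}
\maketitle

\section{Introduction}

A dissipative nonlinear system can have several attractors, which appear, split and become chaotic as parameters change. Its quantum counterpart obeys a linear equation and usually has a single asymptotic state. Ivanchenko \emph{et al.} \cite{source} found numerically that the diagonal of this state, for an open $N$-boson dimer \cite{hartmann}, nevertheless displays pitchfork, saddle-node and period-doubling bifurcations. They saw relaxation slow down after each stationary bifurcation. They also reported one bifurcation with no mean-field partner, and suggested that it is purely quantum.

Later numerical and semiclassical work added noisy classical analogues \cite{carlo}, subharmonic correlations \cite{wang}, tori \cite{yusipov}, the phase diagram of a closely related spin model \cite{ferreira}, and spectral signatures of fixed points and limit cycles \cite{dutta}. Ref.~\cite{dutta} lists the spectral origin of period doubling and other discrete-time phenomena as an open question. Switching rates between equilibria of collective spins have recently been computed from a WKB ansatz with physically motivated rules for selecting instantons \cite{instanton}.

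Proofs have been limited to finite times \cite{meanfield}, to times growing as a power of the semiclassical parameter \cite{egorov}, or to models with a solvable steady state \cite{exact}. A bifurcation diagram requires the limit $t\to\infty$ to be taken first. For classical noise this limit is well understood \cite{ruelle,fw}, but those results do not transfer: exact phase-space equations have no positive transition kernel, and their diffusion approximations can select the wrong attractor \cite{instanton,seibold}.

Here we prove, for the full Lindblad equation of the dimer, that the asymptotic state concentrates exponentially on the mean-field attractors, and we count its exponentially slow modes. No hyperbolicity, detailed balance or weak dissipation is assumed. The main tool is a Harnack inequality for the \emph{quantiles} of positive observables, which takes the place of a positive kernel.

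\section{Model}

We use the master equation of Ref.~\cite{source},
\begin{equation}
\begin{aligned}
\dot\varrho&=\mathcal L_t\varrho=-i[H(t),\varrho]+L\varrho L^\dagger-\tfrac12\{L^\dagger L,\varrho\},\\
H(t)&=J(b_1^\dagger b_2+b_2^\dagger b_1)+\frac{2U}{N}\sum_{j=1,2}n_j(n_j-1)+\varepsilon(t)(n_2-n_1),\\
L&=\sqrt{\gamma/N}\,(b_1^\dagger+b_2^\dagger)(b_1-b_2).
\end{aligned}
\end{equation}
The offset $\varepsilon(t)$ equals $E+A$ in the first half of each period $T$ and $E$ in the second. Throughout, $JU\ne0$ and $\gamma>0$, while $E$, $A$ and $T>0$ are arbitrary. The parameters are fixed and $N$ is sufficiently large; positive constants $c,C$ do not depend on $N$. We write $\Phi_{t,s}$ for the propagator, $\Phi=\Phi_{T,0}$ for the Floquet map, and $\Phi^\dagger$ for its action on observables. An asymptotic state is a state with $\Phi\varrho=\varrho$, and $\varrho_{n,n}$ is the probability of $n$ bosons on the first site.

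In terms of a spin of length $N/2$, and up to a constant in $H$,
\[
H=2JS_x-2\varepsilon S_z+\frac{4U}{N}S_z^2,\qquad L=2\sqrt{\gamma/N}\,(S_z-iS_y).
\]
The mean-field equations for the unit vector $r=(x,y,z)$ are (Appendix A)
\begin{equation}
\dot x=-gy+2\gamma(y^2+z^2),\qquad \dot y=gx-2Jz-2\gamma xy,\qquad \dot z=2Jy-2\gamma xz,
\label{mf}
\end{equation}
with $g=4Uz-2\varepsilon(t)$. The mean-field equations printed in Ref.~\cite{source} have damping $4\gamma$ instead of $2\gamma$, which corresponds to a dissipator twice as large. Let $\phi_t$ be the flow of Eq.~(\ref{mf}) from time $0$, and $\phi=\phi_T$ the stroboscopic map.

With spin coherent states $|r\rangle$, put
\[
\Op(f)=\frac{N+1}{4\pi}\int f(r)\,|r\rangle\langle r|\,d^2r .
\]
This map is positive and $\Op(1)=1$. For a set $K$, $\Op(K)$ refers to its indicator, so that $\tr[\Op(K)\varrho]$ is the Husimi weight of $K$.

We define attractors following Ruelle \cite{ruelle}. A \emph{$\delta$-chain} is a sequence $r_0,\dots,r_n$, $n\ge1$, with $|r_{j+1}-\phi(r_j)|\le\delta$. We say that $r$ \emph{leads to} $r'$ if a $\delta$-chain joins them for every $\delta>0$. A compact set is \emph{stable} if its points lead only to its own points. An \emph{attractor} is a minimal nonempty stable set. The following facts are standard \cite{conley}: attractors are invariant and disjoint; every point leads to one; every stable set has arbitrarily small compact neighborhoods $K$ with $\phi(K)\subset\operatorname{int}K$.

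Let $\Lambda$ be the smallest stable set containing all attractors. If they are finite in number, $\Lambda$ is their union. In general, $\Lambda$ lies in every asymptotically stable compact set with a dense basin.

\begin{theorem}
For every open $O\supset\Lambda$ there is $c>0$ such that, for any $\eta>0$ and all large $N$,
\begin{equation}
\tr[\Op(O^c)\,\Phi^k\varrho]\le e^{-cN}\qquad\text{for all states $\varrho$ and all } k\ge e^{\eta N}.
\label{conc}
\end{equation}
If a closed set $I\subset[0,1]$ is disjoint from $\{(1+z)/2:r\in\Lambda\}$, then every asymptotic state obeys $\sum_{n/N\in I}\varrho_{n,n}\le e^{-c'N}$ for some $c'>0$.
\end{theorem}

\begin{theorem}
Suppose that the attractors have $m<\infty$ connected components in total. Suppose that each component contains a periodic point, or is a smooth closed curve on which a power of $\phi$ is smoothly conjugate to a rotation. Let $\pi$ be the $m\times m$ matrix by which $\phi$ permutes the components. Then, counting algebraic multiplicities, $m$ eigenvalues of $\Phi$ lie within $e^{-cN}$ of the $m$ eigenvalues of $\pi$. For any $\eta>0$ and all large $N$, every other eigenvalue satisfies $|\lambda|<1-e^{-\eta N}$.
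\end{theorem}

We first apply the theorems without modulation, and then prove them in general.

\section{Stationary bifurcations}

For $A=0$ the flow has a global Lyapunov function,
\begin{equation}
F=\frac{Jx+\gamma yz}{J^2+\gamma^2z^2}+\int_0^z\frac{2Us-E}{J^2+\gamma^2s^2}\,ds,
\qquad
\dot F=\frac{\gamma J\,\dot z^2}{(J^2+\gamma^2z^2)^2}.
\end{equation}
The second formula follows from two consequences of Eq.~(\ref{mf}),
\[
\tfrac{d}{dt}(Jx+\gamma yz)=(2\gamma y-g/2)\dot z,\qquad
2y(J^2+\gamma^2z^2)-2\gamma z(Jx+\gamma yz)=J\dot z .
\]
If $\dot z$ vanishes on a time interval, the conditions $z=\text{const}$ and $Jy=\gamma xz$ leave at most two points of the sphere, so the trajectory is an equilibrium. Hence $F$ is strictly monotone on every other trajectory, and there are no limit cycles at any bias.

Eliminating $x$ and $y$, the equilibria satisfy
\[
(2Uz-E)^2(1-z^2)(J^2+\gamma^2z^2)=(J^2+\gamma^2)^2z^2,
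\]
so they are finite in number. For a flow with a strict Lyapunov function and finitely many equilibria, only the equilibria lead back to themselves, and the attractors are the asymptotically stable ones \cite{conley}. Theorems 1 and 2 therefore apply to $\Phi=e^{T\mathcal L}$ with no further assumption.

\begin{corollary}
Let $A=0$, and let Eq.~(\ref{mf}) have $m$ asymptotically stable equilibria. The stationary state has exponentially small weight outside any neighborhood of them. Exactly $m$ eigenvalues of $\mathcal L$, including zero, have $|\operatorname{Re}\lambda|\le e^{-cN}$. All others have $|\operatorname{Re}\lambda|\ge e^{-o(N)}$. In particular, the gap is exponentially small if and only if $m\ge2$.
\end{corollary}

For $E=0$ and $J,U>0$ the diagram is explicit. The divergence of the flow is $-4\gamma x$, so the pole $x=-1$ is unstable. The pole $x=1$ has exponents $-2\gamma\pm2\sqrt{J(2U-J)}$ and loses stability at
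\[
U_c=\frac{J^2+\gamma^2}{2J}.
\]
Away from the poles put $\alpha=\arg(y+iz)$. Then
\[
\dot x=2(1-x^2)(\gamma-U\sin2\alpha),\qquad \dot\alpha=2J-4Ux\sin^2\alpha .
\]
At an equilibrium the Jacobian has trace $-4\gamma x<0$ and determinant $-16U^2(1-x^2)\sin^2\alpha\cos2\alpha$. The sinks thus have $\sin2\alpha=\gamma/U$ and $\cos2\alpha<0$, which gives
\begin{equation}
x=\frac Jw,\qquad z=\pm z_*,\qquad z_*^2=\frac{w^2-J^2}{w^2+\gamma^2},\qquad w=U+\sqrt{U^2-\gamma^2}.
\end{equation}
They exist for $U>U_1$, where $U_1=U_c$ if $J\ge\gamma$ and $U_1=\gamma$ otherwise. So $m=1$ for $U<U_1$, $m=3$ for $U_1<U<U_c$, and $m=2$ for $U>U_c$.

The stationary state is unique. Indeed, the support of any stationary state is invariant under the nilpotent operator $L$, and so contains its one-dimensional kernel. The positive and negative parts of the difference of two stationary states would be stationary with orthogonal supports, which is therefore impossible. By exchange symmetry of the sites, for $U>U_c$ the distribution $\varrho_{n,n}$ tends to two peaks of weight $1/2$ at $n/N=(1\pm z_*)/2$.

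\section{Chaotic dynamics}

With modulation, suppose that the only attractor is a cycle of period $p$, or a chaotic set of $p$ bands containing a periodic orbit. Theorem 2 says that the exponentially slow multipliers are the $p$th roots of unity, each occurring once. A period doubling doubles their number and a band merging halves it. Each additional attractor adds one multiplier near $1$.

Theorem 1 constrains the purely quantum bifurcation reported near $U=0.15$ in Ref.~\cite{source}. At fixed parameters, a branch of the quantum diagram that keeps a finite distance in $n/N$ from the projection of $\Lambda$ has exponentially small weight. Every branch that retains its weight as $N\to\infty$ is therefore classical.

The proofs rest on three lemmas, established in the appendices. The first says that escape from a trapping region is exponentially unlikely.

\begin{lemma}
To the members $K$ of a finite family of compact sets one can assign projectors $\Pi_K$ such that, for some $c>0$:

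(i) $1-\Pi_K\le2\Op(K^c)$;

(ii) $\|\Op(K')\Pi_K\|\le e^{-cN}$ and $\|\Pi_{K'}\Pi_K\|\le e^{-cN}$ if $K\cap K'=\emptyset$;

(iii) $\Pi_{K_0}\Phi^{\dagger k}(1-\Pi_{K_k})\Pi_{K_0}\le k^2e^{-2cN}$ if $\phi(K_{j-1})\subset\operatorname{int}K_j$ for $j=1,\dots,k$.
\end{lemma}

The second says that following an $N^{-1/2}$-chain costs a constant factor per step. For an operator $h\ge0$, define its quantile in a coherent state by
\[
\mu_h(r)=\min\{s:\ \langle r|\mathbf 1\{h\le s\}|r\rangle\ge9/10\},
\]
where $\mathbf 1\{\cdot\}$ denotes a spectral projector.

\begin{lemma}[Harnack inequality]
There is $\theta\in(0,1)$ such that, for all large $N$ and every $h\ge0$,
\begin{equation}
\mu_{\Phi^\dagger h}(r)\ge\theta\,\mu_h(r')\quad\text{whenever }|r'-\phi(r)|\le N^{-1/2},
\qquad\text{and}\qquad
\Phi^{\dagger2}h\ge\theta^2\inf_r\mu_h(r).
\label{harnack}
\end{equation}
\end{lemma}

The third says that such chains can be chosen with $o(N)$ steps. The known covering bound $O(\delta^{-2})$ \cite{richeson} would give only a cost $e^{-CN}$, which need not exceed the leak in Lemma 1. A related result for flows in low dimension is in Ref.~\cite{ffr}.

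\begin{lemma}
For any $C^1$ diffeomorphism of the sphere there is $\ell(\delta)=o(\delta^{-2})$ such that, whenever $r$ leads to $r'$, some $\delta$-chain joins them in at most $\ell(\delta)$ steps.
\end{lemma}

If every point is joined to a set $\Sigma$ by an $N^{-1/2}$-chain of exactly $k-2$ steps, iteration of Lemma 2 gives the operator inequality
\begin{equation}
\Phi^{\dagger k}h\ge\theta^k\inf_{r\in\Sigma}\mu_h(r).
\label{doeblin}
\end{equation}

\begin{proof}[Proof of Theorem 1]
Choose a compact neighborhood $K\subset O$ of $\Lambda$ with $\phi(K)\subset\operatorname{int}K$. Apply Lemma 1 to $K$ and $O^c$, and put $\Pi=\Pi_K$. By (i), $\mu_\Pi=1$ on $\Lambda$. Lemma 3 joins every point to $\Lambda$ in $o(N)$ steps, and we equalize the lengths by continuing along true orbits. Thus Eq.~(\ref{doeblin}) gives $\Phi^{\dagger k}\Pi\ge\beta$ with $k=o(N)$ and $\beta=\theta^k=e^{-o(N)}$.

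The operator $Y=\Phi^{\dagger k}(1-\Pi)$ satisfies $0\le Y\le1-\beta$, and $\|Y\Pi\|\le ke^{-cN}$ by (iii). Hence
\[
Y\le(1-\beta)(1-\Pi)+2ke^{-cN}.
\]
Iterating,
\[
\Phi^{\dagger jk}(1-\Pi)\le(1-\beta)^j+2ke^{-cN}/\beta .
\]
This bound persists at later times because $\Phi^\dagger$ is positive and unital. After $e^{\eta N}$ periods it is $e^{-cN+o(N)}$. By (ii), $\Op(O^c)\le1-\Pi+2e^{-cN}$, and Eq.~(\ref{conc}) follows with a smaller $c$.

For the last claim, let $O^c$ consist of the points with $(1+z)/2$ in a small closed neighborhood $I'$ of $I$. Then $\Op(O^c)$ is diagonal in the Fock basis. Its $n$th entry is the probability of $I'$ under the beta distribution with parameters $(n+1,N-n+1)$. By Chebyshev's inequality this exceeds $1/2$ when $n/N\in I$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Fix $\eta>0$ and call an eigenvalue slow if $|\lambda|\ge1-e^{-\eta N}$.

\emph{Chains of equal length.} Mark a point $s_i$ in each component, periodic if possible. Choose $p$ so that $\phi^p$ preserves all components, fixes the marked periodic points, and is conjugate to a rotation on the remaining curves.

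Each point of an attractor leads to itself under $\phi$, and hence under $\phi^p$, by repeating a fine loop $p$ times. By connectedness, any two points of one component lead to each other under $\phi^p$. Lemma 3 for $\phi^p$ then lets us reach a periodic $s_i$ from its component in $o(N)$ steps and wait there. On a rotation curve, $s_i$ can be reached in any prescribed number of steps of $\phi^p$ exceeding $C\sqrt N$. Prefixing the chains to $\Lambda$ used above, we obtain Eq.~(\ref{doeblin}) with $\Sigma=\{s_1,\dots,s_m\}$ and $k=o(N)$.

\emph{At most $m$ slow eigenvalues.} Let $Z$ be Hermitian, with $\|Z\|=1$ and $\langle s_i|Z|s_i\rangle=0$ for all $i$. The operators $1\pm Z$ lie between $0$ and $2$ and have mean $1$ in each $|s_i\rangle$, so their quantiles there exceed $1/2$. Equation~(\ref{doeblin}) gives
\begin{equation}
\|\Phi^{\dagger k}Z\|\le1-\beta,\qquad \beta=\theta^k/2=e^{-o(N)}.
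\label{contr}
\end{equation}
Suppose that $m+1$ eigenvalues are slow. By the real Schur decomposition, $\Phi^\dagger$ has an invariant space of Hermitian operators, of dimension $d\in\{m+1,m+2\}$, carrying only slow eigenvalues. Since $d>m$, it contains such a $Z$. Let $\mathbb B$ be its unit ball and $\Theta$ the restriction of $\Phi^{\dagger k}$.

The convex set $\Theta^{-1}\mathbb B$ contains $\mathbb B$ and, by Eq.~(\ref{contr}), the point $(1+\beta)Z$. It therefore contains the ball of radius $\beta/4$ about $(1-\beta/4)(1+\beta)Z$, which is disjoint from $\mathbb B$. Comparing volumes,
\[
1+(\beta/4)^d\le|\det\Theta|^{-1}\le(1-e^{-\eta N})^{-dk}.
\]
This is false for large $N$.

\emph{Existence and position.} Split a small trapping neighborhood of $\Lambda$ into disjoint compact neighborhoods $K_i$ of the components, with $\phi(K_i)\subset\operatorname{int}K_{\pi(i)}$. Let $\sigma_i$ be a state supported in the range of $\Pi_{K_i}$. Lemma 1 gives, for every $n\ge0$,
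\begin{equation}
\tr[\Pi_{K_j}\Phi^n\sigma_i]=(\pi^n)_{ji}+O\big((n+1)e^{-cN}\big).
\label{perm}
\end{equation}
Now take $\eta=c/4$, and let $n\sim e^{cN/2}$ be a multiple of the order of $\pi$. Put $\mathcal K=\prod_\zeta(\Phi^n-\zeta^n)$, where $\zeta$ runs over the eigenvalues that are not slow, with multiplicity. The range of $\mathcal K$ lies in the slow spectral subspace.

There are at most $(N+1)^2$ factors, $\Phi$ contracts the trace norm, and $|\zeta|^n\le\exp(-e^{cN/4}/2)$. So $\mathcal K$ differs from a power $\Phi^{nj}$, $j\le(N+1)^2$, by a doubly exponentially small amount. By Eq.~(\ref{perm}), the matrices $\Gamma^{(s)}_{ji}=\tr[\Pi_{K_j}\Phi^s\mathcal K\sigma_i]$ satisfy $\Gamma^{(s)}=\pi^s+O(e^{-cN/3})$ for $s=0,1$.

The $m$ operators $\mathcal K\sigma_i$ are thus independent, and by the upper bound they form a basis of the slow subspace. In this basis $\Phi$ has the matrix $(\Gamma^{(0)})^{-1}\Gamma^{(1)}=\pi+O(e^{-cN/3})$. Since $\pi$ is normal, the eigenvalues match those of $\pi$ to within $O(e^{-cN/3})$. They are also slow for every smaller $\eta$, so the upper bound gives the claim about the other eigenvalues.
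\end{proof}

\section{Conclusions}

For the open dimer, the mean-field map determines where the asymptotic state can have weight at large $N$. Under the hypothesis of Theorem 2, which always holds without modulation, it also determines the number and the phases of the exponentially slow modes.

The theorems give no numerical value for $c$ or for the required $N$. They do not exclude local maxima of $\varrho_{n,n}$ with exponentially small weight, or structure on scales $o(N)$. They therefore leave open whether the feature seen in Ref.~\cite{source} is a finite-size effect or follows an attractor absent from the classical plot. Except where symmetry decides, they also leave open the weights of coexisting attractors, which in other models depend on more than the mean-field drift \cite{seibold}.

\appendix
\section*{Appendix A: Semiclassical estimates and proof of Lemma 1}

The projector $|r\rangle\langle r|$ is the $N$th tensor power of $(1+r\cdot\sigma)/2$. Hence $S_a|r\rangle\langle r|=(Nr_a/2+\mathcal V_a)|r\rangle\langle r|$, where $\mathcal V_a=\frac12(e_a-r_ar+i\,e_a\times r)\cdot\nabla$. This is the usual differential representation of spin operators \cite{narducci}. Integration by parts gives
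\[
S_a\Op(f)=\Op\big(\tfrac{N+2}{2}r_af-\mathcal V_af\big),\qquad
i[S_a,\Op(f)]=\Op\big((e_a\times r)\cdot\nabla f\big).
\]
Insert these identities in
\[
\mathcal L_t^\dagger X=i[2JS_x-2\varepsilon S_z,X]+\tfrac{4U}{N}\{S_z,i[S_z,X]\}+\tfrac12\big(L^\dagger[X,L]+[L^\dagger,X]L\big).
\]
Each term is a commutator followed by at most one multiplication by $S_a/N$. Therefore, exactly,
\begin{equation}
\mathcal L_t^\dagger\Op(f)=\Op\big((\omega\times r)\cdot\nabla f+N^{-1}\mathcal Bf\big),\qquad \omega=(2J,\,2\gamma z,\,g-2\gamma y).
\label{gen}
\end{equation}
Here $\mathcal B$ is a real second-order operator with smooth coefficients independent of $N$, and $\mathcal B1=0$. The equation $\dot r=\omega\times r$ is Eq.~(\ref{mf}).

For smooth $f,f'$ we have, in operator norm and uniformly for $0\le t\le T$,
\begin{equation}
\Phi_{t,0}^\dagger\Op(f)=\Op(f\circ\phi_t)+O(1/N),\qquad \Op(f)\Op(f')=\Op(ff')+O(1/N).
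\label{eg}
\end{equation}
The first formula follows from Eq.~(\ref{gen}) and Duhamel's formula. The second is the Toeplitz product formula \cite{bms}.

Let $W$ be smooth, $0<s<1$, and $W_t=W\circ\phi_T\circ\phi_t^{-1}$. Put $f_t=\exp[sNW_t+C(s^2N+1)(T-t)]$. For large $C$, independent of $s$, Eq.~(\ref{gen}) and positivity of $\Op$ show that $\Phi_{t,0}^\dagger\Op(f_t)$ decreases in $t$. Hence
\begin{equation}
\Phi^\dagger\Op(e^{sNW})\le Ce^{Cs^2N}\Op(e^{sNW\circ\phi}).
\label{expw}
\end{equation}
No sign condition on $\mathcal B$ is needed.

To prove Lemma 1, set $\Pi_K=\mathbf 1\{\Op(K)\ge e^{-aN}\}$. Property (i) is immediate. Since $|\langle r|r'\rangle|^2=(1-|r-r'|^2/4)^N$, the product $\Op(K')\Op(K)$ is exponentially small for sets at positive distance. This gives (ii) if $a>0$ is small enough.

If $\phi(K)\subset\operatorname{int}K'$, take a compact neighborhood $K^+$ of $K$ with the same property. Choose $-1\le W\le0$ with $W=-1$ on $\phi(K^+)$ and $W=0$ outside $K'$. By (i) and Eq.~(\ref{expw}),
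\[
\Phi^\dagger(1-\Pi_{K'})\le Ce^{Cs^2N}\big[e^{-sN}+\Op((K^+)^c)\big].
\]
For small $a$ the operator $\Op((K^+)^c)\Pi_K$ is exponentially small. Taking $s$ small gives (iii) for $k=1$. In a Stinespring dilation this says that the amplitude leaked in one step is at most $e^{-cN}$. The triangle inequality gives (iii) for all $k$.

\section*{Appendix B: Proof of Lemma 2}

\emph{Step 1: the classical signal.} Put $l=z-iy$, so that $L=\sqrt{\gamma/N}\,(N+2)\Op(l)$ and
\begin{equation}
\dot l=2iJl-x(ig+2\gamma l).
\label{ldot}
\end{equation}
We claim that at every point the complex covectors $d(l\circ\phi_t)$, $0\le t\le T$, span $\mathbb C^2$. Otherwise $d\dot l\wedge dl$ vanishes along the trajectory during the first half-period. This form equals the area form times
\[
\Delta=4Ux^2-gl+2i\gamma l^2=4U+2\varepsilon l+2(i\gamma-U)l^2-6U|l|^2 .
\]
At a zero of $\Delta$ we have $l\ne0$ and $\bar l=R(l)$, with $R$ a rational function of degree two. Then $l$ is a fixed point of $\bar R\circ R$, which has degree four. So $\Delta$ has finitely many zeros, and the trajectory is at rest during this half-period.

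By Eq.~(\ref{ldot}), at such a point $0=x\Delta=4Ux^3-2Jl^2$, whence $yz=0$. Now $y\dot z=0$ gives $y=0$, and $\dot x=0$ gives $z=0$. This contradicts $l\neq0$ and proves the claim.

In particular, the map $\iota:r\mapsto l(\phi_\cdot(r))\in L^2[0,T]$ is an immersion. If two distinct points have the same image, their trajectories have opposite nonzero values of $x$. Equation~(\ref{ldot}) then forces $ig+2\gamma l=0$ at all times. This gives $z=0$, then $y=0$ from $\dot z=0$, and finally $\varepsilon\equiv0$. Thus $\iota$ is injective, except that for $E=A=0$ it sends both poles $\pm e_x$ to zero.

In that case the tangent planes at the two poles have images that meet only in zero. Indeed, a signal $\delta l(t)$ solving both linearizations of Eq.~(\ref{ldot}) obeys $4iU\delta z+2\gamma\,\delta l=0$, so it vanishes.

Let $d_*(r,r')=|r-r'|$, except that for $E=A=0$ we take the quotient distance with the poles identified. By compactness, $\|\iota(r)-\iota(r')\|\ge c\,d_*(r,r')$. Finite Fourier sums in $t$ approximate $\iota$ in $C^1$ and vanish wherever $\iota$ does. So there are finitely many smooth real functions $u=(u_j)$, the real and imaginary parts of Fourier coefficients of $l\circ\phi_t$, such that
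\begin{equation}
|u(r)-u(r')|\ge c\,d_*(r,r').
\label{sep}
\end{equation}

\emph{Step 2: decoherence.} Put $\hat u_j=\sqrt N\Op(u_j)$. We claim that
\begin{equation}
\|[\hat u_i,\hat u_j]\|\le C,\qquad \|[\hat u_j,\Phi^\dagger M]\|\le C\quad\text{for all }0\le M\le1 .
\label{dec}
\end{equation}
The first bound follows from Eq.~(\ref{eg}). For the second we adapt the variance interpolation used for classical diffusions \cite{bgl}. With $M_t=\Phi_{T,t}^\dagger M$,
\[
\frac{d}{dt}\Phi_{t,0}^\dagger(M_t^2)=\Phi_{t,0}^\dagger\big([L,M_t]^\dagger[L,M_t]\big).
\]
By the Kadison--Schwarz inequality, the operators $D_t=\Phi_{t,0}^\dagger[L,M_t]$ satisfy $\int_0^TD_t^\dagger D_t\,dt\le1$. Hence $\|\int f(t)D_t\,dt\|\le\|f\|_{L^2}$.

For a unital completely positive map $\Psi$ and Hermitian $X$, a Stinespring dilation gives
\[
\|\Psi(XM)-\Psi(X)\Psi(M)\|\le\|\Psi(X^2)-\Psi(X)^2\|^{1/2}\|M\|,
\]
and likewise in the opposite order. For $\Psi=\Phi^\dagger_{t,0}$ and $X=\Op(y)$ or $\Op(z)$, the right side is $O(N^{-1/2})$ by Eq.~(\ref{eg}). Thus $D_t=\sqrt{\gamma N}\,[\Op(l\circ\phi_t),\Phi^\dagger M]+O(1)$. Integrating against Fourier modes and taking adjoints proves Eq.~(\ref{dec}).

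\emph{Step 3: the local Gaussian limit.} Consider points $r_N$ with $N\to\infty$. We pass to subsequences freely, so we may assume that $r_N$ and chosen tangent frames at $r_N$ converge. Call the sequence \emph{polar} if $E=A=0$ and $\sqrt N\operatorname{dist}(r_N,\{\pm e_x\})$ is bounded. If $E=A=0$ and it is not polar, we may assume that this quantity tends to infinity.

In the nonpolar case let $r(t)=\phi_t(r_N)$ and $F_a=(2S_a-Nr_a(t))/\sqrt N$. Moving the scalar part of $L$ into the Hamiltonian, $\mathcal L_t$ has Hamiltonian $\omega\cdot S+UF_z^2$ and jump operator $\sqrt\gamma(F_z-iF_y)$. Pass to the frame rotating with $\omega$, in which $r(t)$ is at rest. Embed the spin space in Fock space by the Holstein--Primakoff map, with $\hat n=a^\dagger a=N/2-r(t)\cdot S$. Then
\[
F_a=e^{(1)}_a(t)\,q_N+e^{(2)}_a(t)\,p_N-2r_a(t)\,\hat n/\sqrt N,\qquad q_N+ip_N=2\sqrt{1-\hat n/N}\;a,
\]
where $e^{(1)},e^{(2)}$ is the rotating tangent frame.

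On operators with rapidly decaying Fock matrix elements, truncated to the spin space, this generator converges in trace norm to a quadratic one. The limit is obtained by dropping the term $\hat n/\sqrt N$ and setting $q+ip=2a$. Quadratic generators keep all moments of $\hat n$ bounded on $[0,T]$. Duhamel's formula, contractivity and density therefore give
\begin{equation}
\|\Phi\sigma-\mathcal G\sigma\|_1\to0\quad\text{for every trace-class }\sigma,
\label{clt}
\end{equation}
where $\mathcal G$ is the limiting channel and truncation is understood.

In the polar case, embed the upper and lower halves of the $S_x$ ladder in two Fock spaces, labeled $\pm$ and centered at $\pm e_x$. The same argument gives Eq.~(\ref{clt}) on their direct sum, with
\begin{equation}
H_\pm=\mp2J\hat n+U(a+a^\dagger)^2,\qquad L_+=2\sqrt\gamma\,a,\qquad L_-=2\sqrt\gamma\,a^\dagger .
\label{two}
\end{equation}
The constants $\pm JN$ in $H$ only produce a relative phase, which we absorb in the embedding at time $T$.

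In both cases, spin coherent states within $O(N^{-1/2})$ of a center converge along subsequences to Glauber coherent states, and every Glauber state arises in this way.

We also need a compactness criterion. For a vector $\chi$ with $\|\chi\|\le1$, Eq.~(\ref{eg}) gives
\begin{equation}
\mathcal E(\chi):=\sum_j\|(\hat u_j-\sqrt Nu_j(r_N))\chi\|^2=N\langle\chi|\Op(|u-u(r_N)|^2)|\chi\rangle+O(1).
\label{energy}
\end{equation}
About a center $r$ one has $\Op(|\cdot-r|^2)=4(\hat n+1)/(N+2)$. So $\mathcal E$ stays bounded on each fixed Fock basis vector.

Conversely, suppose that $\mathcal E(\chi_N)$ is bounded. By Eq.~(\ref{sep}), the Husimi weight of $\chi_N$ outside caps of radius $s/\sqrt N$ about the center or centers is $O(s^{-2})$. The operator $\Op$ of such a cap is diagonal in $\hat n$, with entries at most $s^2(s^2/4)^n/n!$. Hence the weight of $\chi_N$ at large $\hat n$ is uniformly small, and a subsequence converges in norm.

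\emph{Step 4: strict positivity.} Let $M\ge0$ be bounded and $\tr[M\,\mathcal G(|\psi\rangle\langle\psi|)]=0$. We claim that $M$ vanishes on each Fock space in which $\psi$ has a nonzero component.

On a single Fock space, put $Q=(q,p)$, so that $[Q_j,Q_k]=2i\Omega_{jk}$ with $\Omega$ the standard symplectic matrix. First moments follow the linearized flow $X_t=D\phi_t$, written in the rotating frame. Solving the quadratic master equation on Weyl operators gives
\[
\mathcal G^\dagger e^{i\xi\cdot Q}=e^{i\xi\cdot X_TQ-\xi\cdot Y\xi/2},\qquad
Y=4\operatorname{Re}\int_0^Tv_tv_t^\dagger\,dt,\qquad
v_t=\frac{\sqrt\gamma}{\det X_t}\,X_T\,\Omega\,\nabla(l\circ\phi_t).
\]
Moreover $\operatorname{Im}v_tv_t^\dagger=-\gamma x\,(\det X_T/\det X_t)\,\Omega$ and $\frac{d}{dt}\ln\det X_t=-4\gamma x$. Therefore
\[
Y-i(1-\det X_T)\Omega=4\int_0^Tv_tv_t^\dagger\,dt .
\]
A pair $(X_T,Y)$ defines a channel exactly when the left side is positive semidefinite \cite{holevo}. By Step 1 it is positive definite.

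We may thus subtract a small multiple of the identity from $Y$. This writes $\mathcal G$ as another channel followed by a random displacement with a strictly positive Gaussian density. Then $M$ annihilates all displacements of some nonzero vector. Irreducibility of the Weyl operators gives $M=0$.

In the polar case we first separate the two components, using iterated commutators as in Ref.~\cite{agredo}. Let $G=-iH-L^\dagger L/2$, with $H$ and $L$ the direct sums from Eq.~(\ref{two}). The quantum-jump expansion of $\mathcal G$ shows that $MK\psi=0$ for every word
\[
K=e^{(T-t_k)G}L\cdots Le^{(t_2-t_1)G}Le^{t_1G},\qquad 0<t_1<\dots<t_k<T .
\]
The quadratic symbol of $G$ has negative definite real part. So $e^{tG}$ maps into Schwartz space for $t>0$ and is a smooth semigroup there \cite{hormander}.

Differentiating in a jump time replaces the corresponding $L$ by $-\ad_GL$. Insert two adjacent jumps, differentiate one twice and the other once, and let their times merge. Doing this in both orders and subtracting inserts $[\ad_G^2L,\ad_GL]$ in the word. With $\omega_\pm=\mp2J-2i\gamma$, Eq.~(\ref{two}) gives
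\[
\ad_G^2L_\pm=-\omega_\pm(\omega_\pm+4U)L_\pm,\qquad [L_\pm,\ad_GL_\pm]=8i\gamma U .
\]
The inserted operator is therefore a scalar on each Fock space. The two scalars differ, because $(\omega_+-\omega_-)(\omega_++\omega_-+4U)=-16J(U-i\gamma)\ne0$. Thus $MK\psi_+=MK\psi_-=0$ for every word, and the single-space result applies to each component.

\emph{Step 5: two statements about projectors.} There are $c_0,\theta\in(0,1/2)$ such that, for large $N$ and all projectors $P,P'$:

(a) if $\|\Phi^\dagger P'\|\ge1/2$, then $\langle r|P'|r\rangle\ge c_0$ for some $r$;

(b) if $P\,\Phi^\dagger(1-P')\,P\le\theta$ and $\langle r|P|r\rangle\ge c_0$, then $\langle r'|P'|r'\rangle\ge9/10$ whenever $|r'-\phi(r)|\le N^{-1/2}$.

To prove (a), put $B=\Phi^\dagger P'$ and start from a unit vector with $\langle B\rangle\ge1/2$. Measure the $\hat u_j$ in turn, with Kraus operators $(2\pi s^2)^{-1/4}\exp[-(\hat u_j-\xi_j)^2/4s^2]$. Averaged over its outcome, such a measurement is conjugation by $e^{i\tau\hat u_j}$, with $\tau$ Gaussian of variance $1/4s^2$. By Eq.~(\ref{dec}), for a large fixed $s$ the final mean of $B$ is at least $3/8$.

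The mean of $(\hat u_j-\xi_j)^2$ is $s^2$ just after the $j$th measurement. It stays bounded under the later ones, again by Eq.~(\ref{dec}). Outcomes with $\langle B\rangle\ge1/4$ have probability at least $1/8$. Markov's inequality then yields a unit vector $\chi_N$ and numbers $\xi_j$ with
\[
\langle\chi_N|B|\chi_N\rangle\ge\tfrac14,\qquad \sum_j\|(\hat u_j-\xi_j)\chi_N\|^2\le C .
\]
As in Eq.~(\ref{energy}), the second bound implies that $\xi$ is within $O(1)$ of some $\sqrt Nu(r_N)$. Hence $\mathcal E(\chi_N)$ is bounded.

Suppose that $\max_r\langle r|P'|r\rangle\to0$ along a sequence. By Step 3, a subsequence of $\chi_N$ converges in norm. Any weak limit of $P'$ is positive and vanishes on all Glauber states, so it is zero. Equation~(\ref{clt}) gives $\langle\chi_N|B|\chi_N\rangle\to0$, a contradiction. This proves (a).

If (b) fails, there are counterexamples with $N\to\infty$ and $\theta\to0$. Put $M_N=1-P'$, $B_N=\Phi^\dagger M_N$ and $\psi_N=P|r_N\rangle$. Then $\|B_N\psi_N\|^2\le\theta\to0$. Take weak limits $M$ of $M_N$ and $\psi$ of $\psi_N$. Since $\langle r_N|\psi_N\rangle\ge c_0$, the vector $\psi$ has a nonzero component in the Fock space containing $\lim|r_N\rangle$.

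By Eq.~(\ref{clt}), $B_N\to B=\mathcal G^\dagger M$ weakly. For each fixed basis vector $e$, Eq.~(\ref{dec}) shows that $\mathcal E(B_Ne)$ is bounded. So $B_Ne\to Be$ in norm, and
\[
\langle Be|\psi\rangle=\lim\langle e|B_N\psi_N\rangle=0 .
\]
Thus $B\psi=0$, and by Step 4, $M$ vanishes on that Fock space. The states $|r_N'\rangle$ converge in the same space. Hence $\langle r_N'|P'|r_N'\rangle\to1$, a contradiction.

\emph{Step 6: quantiles.} For $s>0$ put $P=\mathbf 1\{\Phi^\dagger h\le s\}$ and $P'=\mathbf 1\{h\le s/\theta\}$. Since $1-P'\le\theta h/s$, we have $P\,\Phi^\dagger(1-P')\,P\le\theta$. If $s>\mu_{\Phi^\dagger h}(r)$, then (b) gives $\mu_h(r')\le s/\theta$. This is the first inequality in Eq.~(\ref{harnack}).

Now let $s$ exceed the least eigenvalue of $\Phi^{\dagger2}h$, and put $P_j=\mathbf 1\{\Phi^{\dagger(2-j)}h\le s/\theta^j\}$ for $j=0,1,2$. Then $P_0\ne0$ and $P_j\Phi^\dagger(1-P_{j+1})P_j\le\theta$. By (a), $\langle r|P_1|r\rangle\ge c_0$ for some $r$. By (b), $\mu_h(\phi(r))\le s/\theta^2$. This is the second inequality.

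\section*{Appendix C: Proof of Lemma 3}

Take any sequence $\delta\to0$, with a pair of endpoints for each $\delta$. It suffices to find chains of length $o(\delta^{-2})$ along a subsequence. Start from a very fine chain, round its interior points to a maximal $c\delta$-separated set, and erase loops. For a small fixed $c$ this gives a $(\delta/2)$-chain $r_0,\dots,r_n$ with $c\delta$-separated interior points.

Give each $r_j$ the mass $\delta^2$. A subsequence of these measures converges weakly to a finite measure $\nu$, possibly zero. By separation $\nu$ has a bounded density $f$, and by the chain property it is $\phi$-invariant.

Let $\mathbb D_r$ be the unit tangent disc at $r$. The Minkowski sum
\[
C_k(r)=\sum_{i=0}^{k-1}D\phi^i\,\mathbb D_{\phi^{-i}(r)}
\]
is convex, symmetric, continuous in $r$, and contains $\mathbb D_r$. Invariance of $\nu$ expresses the Jacobians as ratios of densities. The Brunn--Minkowski inequality then bounds the area of $C_k$ from below:
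\[
|C_k(r)|^{1/2}\ge\sqrt\pi\sum_{i=0}^{k-1}\left[\frac{f(\phi^{-i}(r))}{f(r)}\right]^{1/2}\qquad\text{for $\nu$-almost every } r.
\]
Since $f>0$ $\nu$-almost everywhere, the Birkhoff averages of $\sqrt f$ have a positive limit. Hence $|C_k|/k\to\infty$ $\nu$-almost everywhere. Given $R$, fix $k$ so that the closed set $\{|C_k|\le Rk\}$ has $\nu$-measure at most $1/R$. Call its points bad.

By adding displacements of size at most $\delta/4$ to $k$ consecutive jumps, we can go from $r_j$ to any point of
\[
r_{j+k}+\tfrac\delta4\,C_k(r_{j+k}),
\]
where the sum is understood through the exponential map. The linearization error is $o(\delta)$ and is absorbed in the last jump, so all jumps remain below $\delta$.

Shorten the chain as follows. At index $j$, if $j+k>n$ or $r_{j+k}$ is bad, take one step of the old chain. Otherwise call $r_{j+k}$ a center, and use $k$ steps to reach the last point of the old chain that lies in the displayed set.

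All later centers lie outside that set. By symmetry and continuity, the sets $r+\frac{\delta}{10}C_k(r)$ about distinct centers are disjoint for small $\delta$. Each has area at least $(1-o(1))Rk\delta^2/100$. The moves through centers therefore use at most $C/(R\delta^2)$ steps, with $C$ an absolute constant. The single steps number at most $(1/R+o(1))\delta^{-2}$. Since $R$ is arbitrary, the lemma follows.

\end{document}
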